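\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[teo]{Definition}

\begin{document}

\title{The Cornalba-Harris theorem and slope inequalities\\ via elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Stoppino's generalisation of the Cornalba-Harris theorem by writing down the required sections, quoting no result of invariant theory. We then obtain its two applications, the slope inequality and the bound for double cover fibrations, from one short induction based on the Hodge index theorem.
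\end{abstract}

\section*{Introduction}

In \cite{CH}, Cornalba and Harris showed that a family of projective varieties whose general member is Hilbert semistable carries a natural effective divisor class on its base. The main theorem of Stoppino's paper \cite{S} extends this result from embeddings to arbitrary linear systems. Its principal application is the slope inequality for all relatively minimal fibred surfaces, which in this generality is due to Xiao \cite{X}. Our aim is to give elementary proofs of both the theorem and the application.

The proofs of the theorem in \cite{CH} and \cite{S} begin by quoting the existence of an invariant polynomial which does not vanish at the Hilbert point. The polynomial is then turned into a section, by gluing in \cite{CH} (see also \cite[Theorem 4.2]{FR}) and by means of associated bundles in \cite{S}. Here the sections are compositions of three natural maps of vector bundles, so there is nothing to glue. That one of them is non-zero follows directly from the definition of semistability, by differentiating a polynomial identity. We also obtain the uniform exponent asserted in \cite{S}.

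The ingredients are classical. The differential operator is Cayley's $\Omega$, which Hilbert used to construct invariants (see \cite[Section 4.3]{St}). Similar maps of bundles were used by Chen \cite{Ch}, who obtains them from the first fundamental theorem of invariant theory. For a reader who takes the existence of invariants for granted, the gluing argument of \cite{CH} is no longer than ours. The gain is that this input is not needed, and that the sections are explicit.

For the slope inequality the saving is larger. In \cite{S} it rests on the Hilbert semistability of canonical curves and of rational normal curves, on a vanishing theorem, and on a separate computation for hyperelliptic fibrations. Moriwaki's proof \cite{Mo} rests on Bogomolov's instability theorem. Yuan and Zhang \cite{YZ} (see also \cite{Z}) avoid stability, at the price of reduction modulo $p$ and a Frobenius limit. The most economical proof we know is Xiao's, of which \cite[Section 2]{SSZ} gives a compact account. It combines the Harder-Narasimhan filtration, Miyaoka's nefness theorem for semistable bundles, and two summations along the filtration.

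We use none of these tools. We subtract fibres from the moving part of a linear system until it ceases to be nef, project from curves on which it has become negative, and compare the smaller system with the original one by the Hodge index theorem. The use of moving parts together with Clifford's theorem is Xiao's. The passage to the nef threshold appears in \cite{YZ}, and linear projections are used for heights of curves by Soul\'e \cite{So}. What we believe to be new is Proposition \ref{key}, whose constant is chosen so that the index theorem carries it through an induction.

In Section \ref{method} we prove the main theorem of \cite{S} (Theorem \ref{main}). Section \ref{slope} contains the proof of the slope inequality, and is independent of the first. In Section \ref{double} we deduce the bound of \cite{S} for double cover fibrations, with no division into cases. We do not revisit the case of equality in the slope inequality. The ground field is $\C$.

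\section{The generalised Cornalba-Harris theorem}\label{method}

A vector in a finite dimensional representation of $SL(V)$ is \emph{semistable} if $0$ does not lie in the closure of its orbit. Orbits are constructible, so the Zariski and the Euclidean closures agree.

\begin{defi}
Let $L$ be a line bundle on a scheme $Y$, let $V\subseteq H^0(Y,L)$ have finite dimension, and let $h\geq1$. Call $G_h$ the image of $\Sym^hV$ in $H^0(Y,L^h)$, and $N$ its dimension. The \emph{generalised $h$-th Hilbert point} of $(Y,V)$ is the linear form
\[
\textstyle\bigwedge^N\Sym^hV\longrightarrow\det G_h\cong\C ,
\]
defined up to a scalar. Its semistability is understood with respect to $SL(V)$.
\end{defi}

\subsection{Contractions}

Let $e_1,\dots,e_r$ be the standard basis of $\C^r$, and set
\[
\eps=\sum_{\pi\in S_r}\sgn(\pi)\,e_{\pi(1)}\otimes\dots\otimes e_{\pi(r)} .
\]
Let $\psi$ be a linear form on $(\C^r)^{\otimes nr}$. For $m\geq 1$, its \emph{contractions of order $m$} are the numbers
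\[
\psi^{\otimes m}\bigl(\sigma(\eps^{\otimes mn})\bigr),
\]
where $\sigma$ is a permutation of the $mnr$ tensor factors. The statement of the next lemma belongs to classical invariant theory; we prove it from scratch.

\begin{lem}\label{contr}
There is an integer $m_0$, depending only on $r$ and $n$, such that every semistable $\psi$ has a non-zero contraction of order at most $m_0$.
\end{lem}

\begin{proof}
The contractions are polynomials in $\psi$, so finitely many of them generate the ideal generated by all. It is therefore enough to show that they cannot all vanish at a semistable $\psi$. Suppose that they do.

As $0$ is not in the Zariski closure of the orbit of $\psi$, there is a polynomial $q$ which equals $1$ on the orbit and vanishes at $0$. Write $q=q_1+\dots+q_\ell$, with $q_m$ homogeneous of degree $m$. Let $x=(x_{ij})$ be an $r\times r$ matrix of variables, with columns $x_1,\dots,x_r$, and put
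\[
\Delta=\det x,\qquad \Omega=\det(\partial/\partial x_{ij}),\qquad g_m(x)=q_m(\psi\circ x^{\otimes nr}).
\]
The form $g_m$ has degree $mnr$, and $\sum g_m=1$ where $\Delta=1$. By rescaling $x$ we get the identity
\begin{equation}\label{ident}
\Delta^{\ell n}=\sum_{m=1}^{\ell}g_m\,\Delta^{(\ell-m)n}.
\end{equation}
We make three observations.

(i) $\Omega^{mn}g_m=0$. Indeed, $g_m$ is a linear combination of terms $\psi^{\otimes m}(x_{i_1}\otimes\dots\otimes x_{i_{mnr}})$. By the Leibniz rule, $\Omega$ acts on such a term by choosing one occurrence of each of $x_1,\dots,x_r$, in all possible ways, and putting $\eps$ in these $r$ places. After $mn$ steps we are left with a sum of contractions, possibly empty.

(ii) $\Omega\Delta^k$ is a scalar multiple of $\Delta^{k-1}$. Indeed, for a constant matrix $b$ the chain rule gives $\Omega\bigl(p(bx)\bigr)=\det b\cdot(\Omega p)(bx)$. Take $p=\Delta^k$ and evaluate at $x=I$.

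(iii) If $p=\sum p_\alpha x^\alpha$ and $p'=\sum p'_\alpha x^\alpha$ are forms of the same degree, then $p(\partial)p'=\sum\alpha!\,p_\alpha p'_\alpha=p'(\partial)p$.

Now replace each $x_{ij}$ by $\partial/\partial x_{ij}$ in (\ref{ident}), and apply both sides to $\Delta^{\ell n}$. The left side gives a positive number by (iii), since $\Delta$ has real coefficients. By (ii), the $m$-th term on the right gives a multiple of $g_m(\partial)\Delta^{mn}$. This equals $\Omega^{mn}g_m$ by (iii), and so vanishes by (i). We have reached a contradiction.
\end{proof}

\subsection{The theorem}

\begin{teo}[{\cite[Theorem 1.5]{S}}]\label{main}
Consider a flat morphism of varieties $f\colon X\to T$, a line bundle $L$ on $X$, a general point $t\in T$ and an integer $h>0$. Let $\cF\subseteq f_*L$ and $\cG_h\subseteq f_*L^h$ be locally free subsheaves, of ranks $r$ and $N$. Assume that
\begin{enumerate}
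\item the image of $\Sym^h\cF\to f_*L^h$ lies in $\cG_h$, and agrees with it at $t$;
\item the fibre $V\subseteq H^0(X_t,L_{|X_t})$ of $\cF$ at $t$ has semistable generalised $h$-th Hilbert point.
\end{enumerate}
Then a positive power of
\[
\cL_h=(\det\cG_h)^{r}\otimes(\det\cF)^{-hN},
\]
with exponent depending only on $h$, $r$ and $N$, has a section which does not vanish at $t$. In particular, this power is effective.
\end{teo}

\begin{proof}
Set $n=hN$. Let $\eps\colon\det\cF\to\cF^{\otimes r}$ be the antisymmetrisation, let $\varphi$ be the natural map
\[
\textstyle\cF^{\otimes n}\twoheadrightarrow\bigwedge^N\Sym^h\cF\longrightarrow\det\cG_h,
\]
and put $\psi=\varphi^{\otimes r}$. For every $m\geq1$ and every permutation $\sigma$, the composition
\begin{equation}\label{section}
(\det\cF)^{mn}\xrightarrow{\ \eps^{\otimes mn}\ }\cF^{\otimes mnr}
\xrightarrow{\ \sigma\ }\cF^{\otimes mnr}
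\xrightarrow{\ \psi^{\otimes m}\ }(\det\cG_h)^{mr}
\end{equation}
is a global section of $\cL_h^m$. Once bases of the fibres at $t$ are chosen, its value at $t$ is the corresponding contraction of $\psi_t$.

The form $\varphi_t$ is the image of the Hilbert point under the equivariant linear inclusion $(\bigwedge^N\Sym^hV)^\vee\subseteq(V^{\otimes n})^\vee$, hence it is semistable. So is $\psi_t$, because a sequence of tensors tends to $0$ if its $r$-th tensor power does. By Lemma \ref{contr}, one of the sections (\ref{section}) with $m\leq m_0$ is non-zero at $t$. A power of it is the required section of $\cL_h^{m_0!}$.
\end{proof}

\section{The slope of fibred surfaces}\label{slope}

Let $f\colon X\to B$ be a \emph{fibred surface}: $X$ is a smooth projective surface, $B$ is a smooth projective curve, and $f$ is surjective with connected fibres. We write $F$ for the class of a fibre, $g$ for the genus of the general one, and $K_f$ for the class of $\omega_f=\omega_X\otimes f^*\omega_B^{-1}$. We set $\chi_f=\deg f_*\omega_f$. The fibration is \emph{relatively minimal} if no fibre contains a $(-1)$-curve. For $g\geq2$, adjunction then shows that $K_f$ is \emph{$f$-nef}, that is, non-negative on the vertical curves.

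\begin{teo}[Xiao, Cornalba-Harris]\label{slopeineq}
Every relatively minimal fibred surface of genus $g\geq2$ satisfies
\[
gK_f^2\geq4(g-1)\chi_f .
\]
\end{teo}

Apart from the resolution of singularities and of base points on surfaces, the proof uses three textbook facts (see \cite{BHPV}, \cite{H}).
\begin{itemize}
\item A nef real divisor class on a surface has non-negative square.
\item The Hodge index theorem, in the form: if $D\cdot F=0$, then $D^2\leq0$.
\item Clifford's theorem: a line bundle $A$ on a smooth projective curve, with $h^0(A)>0$ and $h^1(A)>0$, has degree at least $2(h^0(A)-1)$.
\end{itemize}

Fix a line bundle $L$ on $X$, and let $C$ be the generic fibre of $f$ over an algebraic closure of $\C(B)$. A subspace $W\subseteq H^0(C,L)$ is defined over the function field of some finite cover $\pi\colon B'\to B$, with $B'$ smooth. There it is the generic fibre of a subbundle $\cW$ of $\pi^*f_*L$. If $W\neq0$, then on a suitable resolution $X'$ of $X\times_BB'$ the subsheaf of the pull-back of $L$ generated by $\cW$ is invertible. We call it the \emph{moving part} $M_W$.

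We omit pull-backs from the notation, also for $F$, and \emph{we divide all degrees on $B'$ and all intersection numbers on $X'$ by $\deg\pi$}. When $B'$ and $X'$ are enlarged, $\cW$ and $M_W$ are replaced by their pull-backs. This affects neither the normalised numbers nor nefness, so finitely many subspaces can always be treated on one surface. Put
\[
\deg W=\deg\cW,\qquad d_W=M_W\cdot F .
\]
Thus $d_W$ is the degree of the linear series $W$ on $C$ after removing its base points. The following properties are immediate.
\begin{itemize}
\item[(a)] $M_W$ is $f$-nef, and $M_W-tF$ is nef for $t\ll0$, since a twist of $\cW$ is globally generated.
\item[(b)] If $0\neq U\subseteq W$, then $M_W-M_U$ and $L-M_W$ are effective or zero.
\item[(c)] If $\dim W=1$, then $M_W$ is numerically equivalent to $(\deg W)F$.
\end{itemize}

\begin{lem}\label{proj}
For every $W$ and every $s\in\mathbb R$ there is a subspace $U\subseteq W$ such that
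\[
\deg U-s\dim U\geq\deg W-s\dim W,
\]
and either $U=0$ or $M_U-sF$ is nef.
\end{lem}

\begin{proof}
Among the subspaces satisfying the inequality, take $U$ of least dimension, and call $\mathcal U$ its bundle. Suppose that $U\neq0$ and that $(M_U-sF)\cdot\Gamma<0$ for an irreducible curve $\Gamma$. By (a), $\Gamma$ is horizontal, so its normalisation $\widetilde\Gamma$ is a finite cover of the base. On $\widetilde\Gamma$, evaluation is a surjection $\mathcal U\to M_U|_{\widetilde\Gamma}$ onto a line bundle of normalised degree $(M_U\cdot\Gamma)/(F\cdot\Gamma)<s$. Its kernel defines a hyperplane $U'\subset U$ with $\deg U'>\deg U-s$. This contradicts the choice of $U$.
\end{proof}

\begin{prop}\label{key}
Let $\dim W=r\geq2$ and $d=d_W$. Let $a>0$ be such that
\begin{equation}\label{cliff}
d_U\geq a(\dim U-1)\qquad\text{for all }\ 0\neq U\subseteq W .
\end{equation}
If $t\in\mathbb R$ and $P=M_W-tF$ is nef, then
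\[
\deg W-rt\leq c_W\,P^2,\qquad\text{where }\ c_W=\frac{d^2+a^2(r-1)}{2ad^2}.
\]
\end{prop}

\begin{proof}
We use induction on $r$. As $d\geq a(r-1)\geq a$, we have
\begin{equation}\label{const}
2d\,c_W-r=\frac{(d-a)\bigl(d-a(r-1)\bigr)}{ad}\geq0 .
\end{equation}
Hence $c_WP^2+rt=c_WM_W^2-(2dc_W-r)t$ is a non-increasing function of $t$, and we may take for $t$ the largest number such that $P$ is nef. This number exists because nefness is a closed condition which implies $P^2\geq0$.

Let $s>t$, and let $U$ be the subspace given by Lemma \ref{proj}. Since $M_W-sF$ is not nef, $r'=\dim U$ is smaller than $r$. We claim that
\begin{equation}\label{claim}
\deg U-r't\leq c_WP^2 .
\end{equation}
This gives $\deg W-rs\leq\deg U-r's\leq c_WP^2$, and the proposition follows by letting $s$ tend to $t$.

If $r'=0$, the claim is just $P^2\geq0$. Otherwise $Q=M_U-tF$ is nef, and $P\cdot Q\leq P^2$ by (b).

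If $r'=1$, then $d(\deg U-t)=P\cdot Q\leq P^2$ by (c). The claim follows, because $c_W\geq r/(2d)\geq1/d$ by (\ref{const}). In particular, the case $r=2$ is settled.

If $r'\geq2$, put $d'=d_U>0$ and $k=d-d'\geq0$. The class $d'P-dQ$ is orthogonal to $F$, so the index theorem gives
\[
d^2Q^2\leq2dd'\,P\cdot Q-d'^2P^2\leq(d^2-k^2)P^2 .
\]
Using $d^2-k^2=d'^2+2kd'$, and then $r'\leq r-1$ and (\ref{cliff}), we find
\begin{align*}
2a\,c_U(d^2-k^2)&=d^2-k^2+a^2(r'-1)+2ak\,\frac{a(r'-1)}{d'}\\
&\leq d^2-k^2+a^2(r-2)+2ak\\
&=2a\,c_Wd^2-(k-a)^2 .
\end{align*}
Therefore $c_UQ^2\leq c_WP^2$. By induction $\deg U-r't\leq c_UQ^2$, and (\ref{claim}) follows.
\end{proof}

A base point free series $W$ is \emph{linearly semistable} if (\ref{cliff}) holds with $a=d/(r-1)$. For such series we recover the inequality which in \cite[Section 3]{BS} is derived from the methods of Cornalba-Harris and of Xiao.

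\begin{cor}\label{fpos}
Let $L$ be $f$-nef, and let $\cF\subseteq f_*L$ be a subsheaf of rank $r\geq2$ whose geometric generic fibre $W$ is base point free and linearly semistable. Then
\[
rL^2\geq2(L\cdot F)\deg\cF .
\]
\end{cor}

\begin{proof}
Here $d=L\cdot F$, and for $a=d/(r-1)$ we have $c_W=r/(2d)$. Apply Proposition \ref{key} with $t\ll0$. The terms in $t$ cancel, leaving $2d\deg W\leq rM_W^2$. Now $\deg\cF\leq\deg W$, as $\cW$ is the saturation of $\cF$. Moreover $L-M_W$ is effective and vertical, so $L^2-M_W^2=(L+M_W)\cdot(L-M_W)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slopeineq}]
Take $L=\omega_f$ and $\cF=f_*\omega_f$. The series $H^0(C,\omega_C)$ is base point free, with $r=g$ and $d=2g-2$. Each non-zero subspace generates a subsheaf of $\omega_C$, which has $h^1>0$. Hence (\ref{cliff}) holds with $a=2=d/(r-1)$, by Clifford's theorem, and Corollary \ref{fpos} applies.
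\end{proof}

\section{The bound for double cover fibrations}\label{double}

\begin{defi}
A fibred surface $f\colon X\to B$ of genus $g$ is a \emph{double cover fibration of type $(g,\gamma)$} if it is equipped with an involution over $B$ such that the quotient of the general fibre has genus $\gamma$.
\end{defi}

Blowing up the isolated fixed points and taking the quotient, one obtains a fibred surface $\alpha\colon Y\to B$ of genus $\gamma$. Let $\cL$ be the line bundle on $Y$ which defines the double cover. The usual formulas for double covers \cite[I.17]{BHPV} give
\begin{equation}\label{split}
f_*\omega_f=\alpha_*\omega_\alpha\oplus\alpha_*(\omega_\alpha\otimes\cL).
\end{equation}

\begin{prop}[{\cite[Proposition 3.2]{S}}]
A relatively minimal double cover fibration of type $(g,\gamma)$, with $\gamma\geq1$ and $g\geq2\gamma+1$, satisfies
\[
K_f^2\geq4\,\frac{g-1}{g-\gamma}\,(\chi_f-\chi_\alpha).
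\]
\end{prop}

\begin{proof}
Let $\cF$ be the second summand in (\ref{split}); it has degree $\chi_f-\chi_\alpha$. Let $A$ be the restriction of $\omega_\alpha\otimes\cL$ to the geometric generic fibre of $\alpha$. It pulls back to $\omega_C$, so $\deg A=g-1\geq2\gamma$. Thus $A$ is base point free, and $\cF$ has rank $r=h^0(A)=g-\gamma\geq2$.

Let a non-zero subspace $U\subseteq H^0(A)$ generate a subsheaf of degree $\delta\leq g-1$. Applying Clifford's theorem if this subsheaf is special, and Riemann-Roch if it is not, we get
\[
\dim U-1\leq\max\Bigl\{\frac\delta2,\ \delta-\gamma\Bigr\}
\leq\Bigl(1-\frac{\gamma}{g-1}\Bigr)\delta=\frac{r-1}{2g-2}\cdot2\delta .
\]
On $C$ we have $d_U=2\delta$, so the geometric generic fibre of $\cF$ is linearly semistable. Corollary \ref{fpos}, with $L=\omega_f$, gives the statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M. A. Barja and L. Stoppino, \emph{Stability conditions and positivity of invariants of fibrations}, arXiv:1212.4769.

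\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{Ch} H. Chen, \emph{Maximal slope of tensor product of Hermitian vector bundles}, J. Algebraic Geom. \textbf{18} (2009), 575--603.

\bibitem{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 455--475.

\bibitem{FR} J. Fine and J. Ross, \emph{A note on positivity of the CM line bundle}, arXiv:math/0605302.

\bibitem{H} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{Mo} A. Moriwaki, \emph{A sharp slope inequality for general stable fibrations of curves}, J. Reine Angew. Math. \textbf{480} (1996), 177--195.

\bibitem{So} C. Soul\'e, \emph{Linear projections and successive minima}, arXiv:0804.0920; erratum, arXiv:1207.6633.

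\bibitem{S} L. Stoppino, \emph{Slope inequalities for fibred surfaces via GIT}, Osaka J. Math. \textbf{45} (2008), 1027--1041; arXiv:math/0411639.

\bibitem{St} B. Sturmfels, \emph{Algorithms in invariant theory}, Springer, 1993.

\bibitem{SSZ} H. Sun, X. Sun and M. Zhou, \emph{Remarks on Xiao's approach of slope inequalities}, arXiv:1608.03406.

\bibitem{X} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\bibitem{YZ} X. Yuan and T. Zhang, \emph{Relative Noether inequality on fibered surfaces}, arXiv:1304.6122.

\bibitem{Z} T. Zhang, \emph{Slope inequality for families of curves over surfaces}, arXiv:1512.03933.

\end{thebibliography}

\end{document}
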